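\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,vmargin=3truecm,hmargin=2.5truecm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{Level crossings of asymmetric quantum Rabi models\\
by first order recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wakayama's theorem on the level crossings of the
asymmetric quantum Rabi model with bias $\epsilon=\frac12$. The theorem is an
identity between two sequences of polynomials defined by three-term
recurrences. We show that these recurrences are the two ways of eliminating an
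unknown from a single pair of first order recurrences. A second such pair
treats every $\epsilon\in\frac12\Z$. It gives in one step the divisibility of
the constraint polynomials and the positivity of their quotient, first proved
by Kimoto, Reyes-Bustos and Wakayama, and shows that the coefficients of the
quotient are non-negative.

\medskip
\noindent
{\bf 2010 Mathematics Subject Classification:}
{\it Primary} 34L40, {\it Secondary} 81Q10, 15A15.

\medskip
\noindent
{\bf Keywords and phrases:}
quantum Rabi models, level crossings, constraint polynomials, continuants,
Darboux transformation.
\end{abstract}

%=====================================================================
\section{Introduction}
%=====================================================================

The quantum Rabi model \cite{JC} describes a two-level atom coupled to one mode
of light. With the frequency of the mode normalized to $1$, its asymmetric
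version has the Hamiltonian
\begin{equation}
H_{\rm Rabi}^\epsilon
=a^\dag a+\Delta\sigma_z+g\sigma_x(a^\dag+a)+\epsilon\sigma_x ,
\end{equation}
where $[a,a^\dag]=1$, $\sigma_x$ and $\sigma_z$ are Pauli matrices,
$g,\Delta>0$, and the bias $\epsilon$ is real. By a level crossing we mean an
eigenvalue of multiplicity two. For $\epsilon=0$ the crossings were analyzed by
Ku\'s \cite{Kus}. A non-zero bias destroys the parity symmetry, but Braak
\cite{Braak} saw crossings again at $\epsilon=\frac12$. Li and Batchelor
\cite{LB} traced them numerically to common roots of two polynomials, now
called constraint polynomials.

Wakayama \cite{W} proved this coincidence of roots for $\epsilon=\frac12$. His
main theorem is an identity between the two sequences that end in the
constraint polynomials. He verified it by an induction which uses the identity
at two earlier indices and expands the resulting products, and he separated the
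two eigenstates by a commutator in $\mathcal U(\mathfrak{sl}_2)$. He also
conjectured that, for every half-integer bias, one constraint polynomial
divides the other with a positive quotient. Kimoto, Reyes-Bustos and Wakayama
\cite{KRW} proved the conjecture. They obtained the divisibility from a new
tridiagonal determinant, and again from confluent Heun equations for generating
functions. The positivity needed a separate study of the eigenvalues of a
matrix. An operator commuting with $H_{\rm Rabi}^\epsilon$ was found later
\cite{MBB,RBW}. Recently Kollar and Dutta \cite{KD} put it in closed form, and
Li et al.\ \cite{Li} identified its square with the quotient of \cite{KRW}.

In the present paper we prove Wakayama's identity by rewriting one recurrence
and adding two consecutive instances of it (Theorem~\ref{main}). The proof uses
only the definition of the polynomials. The standard passage from roots to
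eigenstates is proved in Section~\ref{picture}, so that the existence of the
crossings is also obtained without quoting any result on the model.
Section~\ref{general}, which is not needed for $\epsilon=\frac12$, gives an
equally elementary proof of the general conjecture. The device used in both
cases, splitting a three-term recurrence into two first order ones, is
classical in the theory of orthogonal polynomials \cite[Chapter~I]{Chi}. Our
contribution is to find the splittings for the constraint polynomials.

%=====================================================================
\section{Bargmann picture and constraint polynomials}\label{picture}
%=====================================================================

We realize $a^\dag=z$ and $a=\partial_z$ on the Bargmann space of entire
functions. In terms of the sum $f_+$ and the difference $f_-$ of the two
components of a state, the eigenvalue problem reads
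\begin{equation}\label{system}
\begin{cases}
(z+g)f_+'+(gz+\epsilon-\lambda)f_++\Delta f_-=0,\\
(z-g)f_-'-(gz+\epsilon+\lambda)f_-+\Delta f_+=0.
\end{cases}
\end{equation}
Let $W_\lambda$ be the eigenspace of $\lambda$. A solution is determined by its
value at $z=0$, so $\dim W_\lambda\le2$. The reflection
$(f_+(z),f_-(z))\mapsto(f_-(-z),f_+(-z))$ changes $\epsilon$ into $-\epsilon$.

Throughout, $N$ is a positive integer, $x=(2g)^2$ and $y=\Delta^2$. In
polynomial identities $x$ and $y$ are regarded as indeterminates. Define
$P_k=P_k^{(N,\epsilon)}(x,y)$ by $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{rec}
P_{k+1}=\big[(k+1)x+y-(k+1)(k+1+2\epsilon)\big]P_k-k(k+1)(N-k)xP_{k-1}
\qquad(k\ge0),
\end{equation}
and put $\tilde P_k^{(N,\epsilon)}=P_k^{(N,-\epsilon)}$. These are the
polynomials of \cite[\S5]{W}. The \emph{constraint polynomials} are those with
$k=N$. Recall that the leading principal minors of a tridiagonal matrix
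$(m_{ij})$ satisfy
\begin{equation}\label{continuant}
D_{k+1}=m_{k+1,k+1}D_k-m_{k,k+1}m_{k+1,k}D_{k-1},\qquad D_0=1,\quad D_1=m_{11}.
\end{equation}

Set $M=N+2\epsilon$, $\lambda=N+\epsilon-g^2$, $t=(g+z)/2g$ and
$f_\pm=e^{-gz}\phi_\pm(t)$. Then \eqref{system} becomes
\begin{equation}\label{Lpm}
L_\pm\phi_\pm=\Delta\phi_\mp,\qquad\text{where}\quad
L_+=N-t\partial_t,\quad L_-=M-(t-1)(\partial_t-x).
\end{equation}
Let $T=L_+L_-$, and let $V_N$ be the space of polynomials in $t$ of degree less
than $N$.

\begin{lem}\label{det}
The operator $T$ preserves $V_N$, and $P_N^{(N,\epsilon)}=\det(y-T|_{V_N})$.
\end{lem}
\begin{proof}
For $e_k=t^{N-k}$ we have $L_+e_k=ke_k$ and
$L_-e_k=xe_{k-1}+(k+2\epsilon-x)e_k+(N-k)e_{k+1}$. Hence
\begin{equation}\label{Te}
Te_k=(k-1)x\,e_{k-1}+k(k+2\epsilon-x)\,e_k+(k+1)(N-k)\,e_{k+1}.
\end{equation}
So $T$ preserves the span $V_N$ of $e_1,\dots,e_N$, and \eqref{continuant} for
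the matrix of $y-T$ is \eqref{rec}.
\end{proof}

The two kinds of eigenstates in the next proof are the known Juddian solutions
\cite{Kus,Zhong,LB}.

\begin{prop}\label{two}
Suppose that $M=N+2\epsilon$ is a positive integer and that $P_N^{(N,\epsilon)}$
and $\tilde P_M^{(M,\epsilon)}$ both vanish at $(x,y)$. Then
$\dim W_{N+\epsilon-g^2}=2$.
\end{prop}
\begin{proof}
By Lemma~\ref{det} there is a non-zero $\phi\in V_N$ with $T\phi=\Delta^2\phi$.
Then $\phi_-=\phi$ and $\phi_+=\Delta^{-1}L_-\phi$ solve \eqref{Lpm}. The
functions $e^{\pm gz}z^n$ belong to the domain of $a^\dag a$, so we have an
eigenstate in $e^{-gz}\C[z]^2$ with eigenvalue $N+\epsilon-g^2$. The same
construction for $(M,-\epsilon)$, followed by the reflection, gives an
eigenstate in $e^{gz}\C[z]^2$ with eigenvalue $M-\epsilon-g^2=N+\epsilon-g^2$.
The two are independent because $e^{2gz}$ is not a rational function.
\end{proof}

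The existence of positive roots is also known \cite{Kus,LB,KRW}. We include a
proof.

\begin{lem}\label{roots}
Fix $\epsilon\ge0$ and $y>0$, and let $r$ be the number of $k\in\{1,\dots,N\}$
with $k(k+2\epsilon)>y$. Then $P_N^{(N,\epsilon)}(x,y)$ has at least $r$
distinct roots $x>0$.
\end{lem}
\begin{proof}
For $x\ge0$, the polynomial is the determinant of the real symmetric
tridiagonal matrix with diagonal entries $kx+y-k(k+2\epsilon)$ $(1\le k\le N)$
and off-diagonal entries $\sqrt{k(k+1)(N-k)x}$ $(1\le k<N)$. This matrix has
$r$ negative eigenvalues at $x=0$ and is positive definite for large $x$. By
continuity, each of its $r$ lowest eigenvalues vanishes at some $x>0$. These
points are distinct, since a tridiagonal matrix with non-zero off-diagonal
entries has a kernel of dimension at most one.
\end{proof}

%=====================================================================
\section{Degeneracy of eigenstates for $\epsilon=\frac12$}
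%=====================================================================

Li and Batchelor conjectured that $P_N^{(N,\frac12)}$ and
$\tilde P_{N+1}^{(N+1,\frac12)}$ have the same positive roots. This follows
from the main theorem of \cite{W}, which we now prove.

\begin{thm}[Wakayama]\label{main}
For $0\le k\le N$,
\begin{equation}\label{identity}
\tilde P_{k+1}^{(N+1,\frac12)}
=\big[(k+1)x+y\big]P_k^{(N,\frac12)}-k(k+1)(N-k)xP_{k-1}^{(N,\frac12)}.
\end{equation}
\end{thm}
\begin{proof}
Write $P_k=P_k^{(N,\frac12)}$ and $w=(N+1)x+y$. Put $Q_{-1}=0$ and
\begin{equation}\label{first}
Q_k=P_k+k(k+1)P_{k-1}\qquad(k\ge0).
\end{equation}
The recurrence \eqref{rec} says that the right-hand side of \eqref{identity} is
$Q_{k+1}$. Replacing $k(k+1)P_{k-1}$ there by $Q_k-P_k$, we get
\begin{equation}\label{second}
wP_k=Q_{k+1}+(N-k)xQ_k\qquad(k\ge0).
\end{equation}
Add to this $k(k+1)$ times the same equation for $k-1$ (nothing is added if
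$k=0$). The result is
\[
wQ_k=Q_{k+1}+\big[(N-k)x+k(k+1)\big]Q_k+k(k+1)(N+1-k)xQ_{k-1}.
\]
Since $w-(N-k)x=(k+1)x+y$, this is \eqref{rec} for the parameters
$(N+1,-\frac12)$. As $Q_0=1$, we conclude that
$Q_k=\tilde P_k^{(N+1,\frac12)}$ for all $k\geq0$.
\end{proof}

\begin{cor}\label{half}
We have
\[
\tilde P_{N+1}^{(N+1,\frac12)}=\big[(N+1)x+\Delta^2\big]P_N^{(N,\frac12)} ,
\]
so the two polynomials have the same positive roots. At each such root
$x=(2g)^2$, the number $N+\frac12-g^2$ is an eigenvalue of
$H_{\rm Rabi}^{1/2}$ of multiplicity two. If $0\le k<N$ and
$\Delta^2<(k+1)(k+2)$, there are at least $N-k$ such values of $g$. In
particular, level crossings occur for every $\Delta>0$.
\end{cor}
\begin{proof}
Take $k=N$ in \eqref{identity}, and apply Proposition~\ref{two} and
Lemma~\ref{roots}.
\end{proof}

\begin{rem}
Equations \eqref{first} and \eqref{second} have the form $Q=LP$ and $wP=UQ$,
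with $L$ lower and $U$ upper bidiagonal. The two recurrences are therefore
$wP=ULP$ and $wQ=LUQ$. This exchange of factors is the discrete Darboux
transformation, and it is the whole content of the theorem. The combination
\eqref{first} is also the simplest case of a binomial relation obtained in
\cite{KRW} from generating functions. The factorization \eqref{second} makes
those functions and their differential equations unnecessary.
\end{rem}

\begin{rem}
In \cite{W} the two eigenstates are recorded as vectors $\nu,\tilde\nu$ in the
$\mathfrak{sl}_2$-module $\mathbf F_{N+1}\cong V_{N+1}$. Their components $f_+$
are $e^{-gz}\nu(\frac{g+z}{2g})$ and $e^{gz}\tilde\nu(\frac{g-z}{2g})$. These
vectors are independent as well. Indeed, by \eqref{Te} the eigenvector $\phi$
is a multiple of $e_1+x^{-1}P_1e_2+\cdots$. Hence $\nu$, a multiple of
$L_-\phi$, is proportional to $xt^N+yt^{N-1}+\cdots$. On the other hand
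$\tilde\nu$ is the eigenvector for $(N+1,-\frac12)$, and is proportional to
$xt^N+(x+y)t^{N-1}+\cdots$.
\end{rem}

%=====================================================================
\section{Degeneracy of eigenstates for $\epsilon\in\frac12\Z$}\label{general}
%=====================================================================

For general bias we compute the determinant of Lemma~\ref{det} in powers of
$t-1$ instead of powers of $t$. The answer is symmetric in $N$ and
$M=N+2\epsilon$. Put $c_j=(N-j)(M-j)$, and define $R_0=S_0=1$ and
\begin{equation}\label{RS}
S_{j+1}=yR_j-c_jS_j,\qquad R_{j+1}=S_{j+1}+(j+1)xR_j\qquad(j\ge0).
\end{equation}

\begin{lem}\label{symmetric}
We have $P_N^{(N,\epsilon)}=R_N$.
\end{lem}
\begin{proof}
For $h_j=(t-1)^j$ we have $L_-h_j=(M-j)h_j+xh_{j+1}$ and
$L_+h_j=(N-j)h_j-jh_{j-1}$. Hence
\[
Th_j=-j(M-j)\,h_{j-1}+\big[c_j-(j+1)x\big]h_j+(N-j-1)x\,h_{j+1}.
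\]
By \eqref{continuant}, the leading principal minors of $y-T$ in the basis
$h_0,\dots,h_{N-1}$ satisfy
\[
D_{j+1}=\big[y+(j+1)x-c_j\big]D_j+jc_jxD_{j-1}.
\]
Substituting $S_j=R_j-jxR_{j-1}$ in \eqref{RS} gives the same recurrence for
$R_j$. So $R_N=D_N$, and Lemma~\ref{det} applies.
\end{proof}

The following theorem contains the conjecture of \cite{W} proved in \cite{KRW}.

\begin{thm}\label{divisibility}
Let $\ell\in\Z_{\ge0}$. Then
$\tilde P_{N+\ell}^{(N+\ell,\ell/2)}=A_N^\ell\,P_N^{(N,\ell/2)}$, where
$A_N^\ell(x,y)$ is the upper left entry of
\[
C_{\ell-1}\cdots C_1C_0,\qquad
C_i=\begin{bmatrix}(N+i+1)x+y&i(\ell-i)\\ y&i(\ell-i)\end{bmatrix}.
\]
In particular, $A_N^\ell$ has non-negative integer coefficients, and it is
positive for $x>0$, $y\ge0$.
\end{thm}
\begin{proof}
Here $M=N+\ell$. The numbers $c_j$ do not change when $N$ and $M$ are
interchanged. So Lemma~\ref{symmetric}, applied to $(N,\ell/2)$ and to
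$(M,-\ell/2)$, shows that the two constraint polynomials are the terms $R_N$
and $R_M$ of one sequence. Since $-c_{N+i}=i(\ell-i)$, \eqref{RS} gives
\[
\begin{bmatrix}R_M\\S_M\end{bmatrix}
=C_{\ell-1}\cdots C_1C_0\begin{bmatrix}R_N\\S_N\end{bmatrix}.
\]
For $\ell\ge1$ the second column of $C_0$ is zero, so $R_M=A_N^\ell R_N$; for
$\ell=0$ this is trivial. All entries of the $C_i$ have non-negative integer
coefficients. Hence so has $A_N^\ell$, and
$A_N^\ell\ge\prod_{i=1}^{\ell}[(N+i)x+y]$ for $x,y\ge0$.
\end{proof}

Together with Proposition~\ref{two} and the reflection, this gives the
crossings.

\begin{cor}
If $x=(2g)^2$ is a positive root of $P_N^{(N,\ell/2)}(x,\Delta^2)$, then
$N+\frac\ell2-g^2$ is an eigenvalue of $H_{\rm Rabi}^{\pm\ell/2}$ of
multiplicity two. By Lemma~\ref{roots}, such a root exists whenever
$\Delta^2<N(N+\ell)$. \qed
\end{cor}

\begin{rem}
That a vanishing recurrence coefficient forces divisibility is familiar from
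the Bender--Dunne polynomials \cite{BD}. It also underlies the determinant
proof in \cite{KRW}, where a different tridiagonal form is used. The advantage
of \eqref{RS} is that no minus sign survives from the index $N$ to the index
$M$, so that positivity needs no further argument. We have not seen the
non-negativity of the coefficients of $A_N^\ell$ stated before.
\end{rem}

\end{document}
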